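\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\kt}{\widetilde{\kappa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Witten cycles and ideal simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Igusa and Mondello that the Witten cycles are dual to multiples of the Miller--Morita--Mumford classes, with the constant predicted by Arbarello and Cornalba. A partition of unity indexed by cusps maps the product of an associahedron and an ideal polygon onto a simplex with degree one. The constant is the integral of Kontsevich's form over this simplex. We also recover the leading terms of the Kontsevich cycles.
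\end{abstract}

\maketitle

\section*{Introduction}

The Miller--Morita--Mumford classes of a surface bundle are obtained by integrating powers of the vertical Euler class along the fiber. They come from the work of Mumford \cite{Mumford} in algebraic geometry and of Miller \cite{Miller} and Morita \cite{Morita87} in topology. We consider the mapping class group $M_g^s$ of an oriented surface of genus $g$ with $s\geq1$ punctures, where $2g+s\geq3$ and the punctures may be permuted. Taking the Euler class relative to the ends of the surface gives the \emph{adjusted} classes $\kt_k\in H^{2k}(M_g^s)$.

The cohomology of $M_g^s$ can also be computed from fat graphs. The graphs with a vertex of valence at least $2k+3$ carry a cycle $W_k$ of codimension $2k$, the \emph{Witten cycle}, and Witten conjectured that its dual $[W_k]^\ast$ is a multiple of $\kt_k$. Penner \cite{Penner93} treated the case $k=1$, which has since been studied with tau functions by Bertola and Korotkin \cite{BK}. Arbarello and Cornalba \cite{AC} predicted the multiple for every $k$.

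The conjecture was proved by Igusa \cite{Igusa} and by Mondello \cite{Mondello}. Igusa represents $\kt_k$ by a cocycle on framed fat graphs, using his Framed Graph Theorem. He then constructs special framings over associahedra and evaluates the cocycle by averaging signs of permutations. Mondello works on a compactified complex of fat graphs with an extra hole. He shrinks the hole, sorts the resulting cells by the topology of the hole, and pushes forward along a combinatorial forgetful map. His method also gives information on the boundary of moduli space, which we do not consider.

In this paper we give a direct proof of their theorem, with the conventions of \cite[Theorem 0.1]{Igusa}.

\begin{thm}\label{main}
For every $k\geq0$ the equation
\[
 \kt_k=(-1)^{k+1}\frac{(k+1)!}{(2k+2)!}\,[W_k]^\ast
\]
holds in $H^{2k}(M_g^s;\QQ)$.
\end{thm}

The idea is as follows. A fat graph is dual to a decomposition of the surface into ideal polygons. Give each point of the surface a system of weights on the corners of the polygon containing it. These weights determine a connection on the vertical tangent bundle. The $(k+1)$st power of its curvature vanishes on polygons with fewer than $2k+3$ corners. A polygon with exactly $2k+3$ corners, moving over its associahedron, covers the simplex of all weights once. The integral over this simplex is the constant in the theorem.

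Igusa's triangularity argument then gives the following, where $W_\lambda$ is the Kontsevich cycle defined in Section \ref{sec:Kontsevich}.

\begin{cor}\label{cor}
Suppose that the partition $\lambda$ has $n_j$ parts equal to $j$ for each $j\geq1$. Then $[W_\lambda]^\ast$ is a rational polynomial in the classes $\kt_j$ of the form
\[
 [W_\lambda]^\ast=\prod_j\frac1{n_j!}
 \left((-1)^{j+1}\frac{(2j+2)!}{(j+1)!}\,\kt_j\right)^{n_j}+\text{lower terms}.
\]
The lower terms are multiples of monomials whose indices are obtained by adding together some of the parts of $\lambda$.
\end{cor}

Several ingredients are borrowed. The curvature form is Kontsevich's \cite{Kontsevich}. It is applied to cyclically ordered sets in \cite[Section 2]{Igusa} and \cite{MS}, and Kazarian \cite{Kazarian} has related descriptions of the powers of the Euler class. The integral of its power over a simplex already supplies the constant in Mondello's proof, which is the closest to ours. Comparing vertical tangent directions with the circle at infinity goes back to Morita \cite{Morita88}. For quadrilaterals, our degree one map is the familiar tetrahedron attached to a flip \cite{FH}, and the general picture resembles the description of the associahedron as a fiber polytope \cite{BS}. What appears to be new is the choice of weights on the universal surface (Lemma \ref{lem:weights}) and the resulting reduction of the theorem to a degree (Lemma \ref{lem:degree}). This removes the need for framings, for an extra hole and for any compactification of moduli space.

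Outline of the paper: Section 1 constructs the connection associated with a system of weights and integrates the powers of its curvature. Section 2 defines the two sides of Theorem \ref{main} and chooses the weights. Section 3 computes the degree and deduces the theorem and the corollary.

\section{The curvature form}

In this section we show that a cyclically ordered family of sections of a circle bundle, together with a partition of unity, determines a connection whose curvature depends only on the partition of unity.

\subsection{Cyclic weights}

Let $\Pi$ be a cyclically ordered set, possibly infinite. For a finite subset $Q=\{c_0,\dots,c_n\}$, listed in cyclic order, let $\Delta(Q)$ be the simplex with vertex set $Q$ and barycentric coordinates $w_0,\dots,w_n$. Put
\[
 \alpha=\frac12\sum_{i<j}(w_i\,dw_j-w_j\,dw_i),\qquad
 \omega=d\alpha=\sum_{i<j}dw_i\wedge dw_j .
\]
Moving $c_0$ to the end of the list replaces $\alpha$ by
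\begin{equation}\label{eq:alpha}
 \alpha-\sum_{j\geq1}(w_0\,dw_j-w_j\,dw_0)=\alpha+dw_0,
\end{equation}
since $\sum_{j\geq1}w_j=1-w_0$. Thus $\omega$ depends only on the cyclic order. It is compatible with restriction to faces. Consequently, any smooth locally finite partition of unity $w=(w_c)_{c\in\Pi}$ on a manifold gives a closed $2$--form $w^\ast\omega$.

\begin{lem}\label{lem:connection}
Let $L$ be a Hermitian line bundle with smooth unit sections $s_c$, $c\in\Pi$, which in every fiber are distinct and lie counterclockwise in the order of $\Pi$. Let $w$ be a partition of unity on the base as above. These data determine a unitary connection on $L$ with Euler form $-w^\ast\omega$. Along any submanifold on which $w_c=1$, the section $s_c$ is parallel.
\end{lem}

\begin{proof}
Near a given point choose a list $c_0,\dots,c_n$, in cyclic order, which includes all indices of nonzero weight. Write $s_{c_j}=e^{2\pi i\theta_j}s_{c_0}$ with $0=\theta_0<\dots<\theta_n<1$. Take the weighted average of the sections,
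\[
 \sigma=\exp\Big(2\pi i\sum_jw_j\theta_j\Big)s_{c_0},
\]
and define $\nabla\sigma=2\pi i\,\alpha\,\sigma$.

Moving $c_0$ to the end of the list amounts to replacing $\theta_0=0$ by $1$. This multiplies $\sigma$ by $e^{2\pi iw_0}$, so by \eqref{eq:alpha} it does not change $\nabla$. Appending an index of weight zero changes neither $\sigma$ nor $\alpha$. These two operations and their inverses relate any two lists. So $\nabla$ is well defined.

The curvature is $F=2\pi i\,w^\ast\omega$, and the Euler form is $\frac{i}{2\pi}F=-w^\ast\omega$. Where $w_c=1$ we have $\sigma=s_c$ and $\alpha=0$.
\end{proof}

\subsection{Powers of the curvature}

\begin{lem}\label{lem:integral}
Let $Q=\{c_0,\dots,c_{2m}\}$ be listed in cyclic order, and orient $\Delta(Q)$ by this list. Then
\[
 \int_{\Delta(Q)}\omega^m=\frac{m!}{(2m)!}.
\]
\end{lem}

\begin{proof}
The terms of $\omega$ containing $dw_0$ have sum $dw_0\wedge(-dw_0)=0$. In the coordinates $u_j=w_1+\dots+w_j$ the remaining terms give
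\[
 \omega=\sum_{j=2}^{2m}du_{j-1}\wedge du_j .
\]
The only choice of $m$ summands with no repeated factor is $j=2,4,\dots,2m$. Hence $\omega^m=m!\,du_1\wedge\dots\wedge du_{2m}$. The coordinates $u_j$ are positively oriented, and the simplex is the region $0\leq u_1\leq\dots\leq u_{2m}\leq1$, of volume $1/(2m)!$.
\end{proof}

\section{Fat graphs and ideal polygons}

We recall the cell complex on which $[W_k]^\ast$ is defined and place a family of hyperbolic surfaces over it. We then apply Lemma \ref{lem:connection} to obtain a differential form representing $\kt_k$.

\subsection{The Witten cycle}\label{sec:Witten}

Let $\Sigma$ be the punctured surface and let $G=M_g^s$. A \emph{decomposition} $D$ of $\Sigma$ is an isotopy class of finite systems of disjoint arcs, with ends at the punctures, which cut $\Sigma$ into unpunctured ideal polygons having at least three sides each. The dual graph of $D$ is a fat graph embedded as a spine of $\Sigma$. An $n$--gon corresponds to a vertex of valence $n$, and erasing an arc corresponds to collapsing an edge.

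Write $D'\leq D$ if $D'$ is obtained from $D$ by adding diagonals. Let $Y$ be the geometric realization of this poset. We use two classical facts, which also underlie the definition of $[W_k]^\ast$.
\begin{enumerate}
\item The space $Y$ is contractible, and $G$ acts on it with finite stabilizers and finitely many orbits of simplices \cite{Harer,Penner87}.
\item The dissections of an $n$--gon by noncrossing diagonals form the face poset of a convex polytope $A_n$ of dimension $n-3$, the \emph{associahedron} \cite{Stasheff,Lee}.
\end{enumerate}
By (2), $Y$ is the barycentric subdivision of a regular cell complex with closed cells
\[
 A(D)=|\{D':D'\leq D\}|\cong\prod_QA_{|Q|}.
\]
Here $Q$ runs over the polygons of $D$, and $|Q|$ is the number of corners of $Q$. For $y\in Y$ let $D(y)$ be the decomposition whose open cell contains $y$. Thus $y\in A(D)$ if and only if $D(y)\leq D$. By (1), the $G$--invariant rational cellular cochains of $Y$ compute $H^\ast(G;\QQ)$.

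To orient $A_{d+3}$, label the corners of a $(d+3)$--gon counterclockwise by $c_0,\dots,c_{d+2}$. For $0\leq i\leq d$ let $D_i$ be the dissection by the diagonals $c_0c_j$ with $i+2\leq j\leq d+1$. It consists of the polygon
\begin{equation}\label{eq:flag}
 Q_i=\{c_0,\dots,c_{i+2}\}
\end{equation}
and $d-i$ triangles. We declare the barycentric simplex $(D_0,\dots,D_d)$ to be positive.

For $d=2k$ the choice of $c_0$ does not matter, since the group of rotations has odd order and therefore preserves the orientation of $A_{2k+3}$. This is the orientation used in \cite[Section 3.5]{Igusa}: for our simplex, the sequence called $(a_1,a_2,a_3,b_1,\dots,b_{2k})$ there is $(c_0,\dots,c_{2k+2})$.

\begin{defn}
Let $W_k^\ast$ be the $G$--invariant cochain whose value on a $2k$--cell $A(D)$ is the number of $(2k+3)$--gons in $D$.
\end{defn}

For $k=0$ this counts trivalent vertices of the fat graph. For $k\geq1$, a $(2k+3)$--gon accounts for the entire dimension of the cell. So the value is $1$ on the cells $A(D)\cong A_{2k+3}$, oriented as above, and $0$ on all others. The cells of $Y$ are dual to the strata of the space of fat graphs, so $W_k^\ast$ is the signed intersection number with $W_k$, as in \cite[Section 3.4]{Igusa}. Our calculation will show that it is a cocycle. Its class is $[W_k]^\ast$.

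\subsection{The universal surface}

Choose a torsion-free subgroup $H$ of finite index in $G$ (see \cite[Chapter 6]{FM}). By transfer, the map $H^\ast(G;\QQ)\to H^\ast(H;\RR)$ is injective. It therefore suffices to prove Theorem \ref{main} on the finite polyhedron $Y/H$, which is a $K(H,1)$.

In order to use smooth forms, embed $Y/H$ piecewise linearly in a Euclidean space and let $M$ be an open regular neighborhood. The deformation retraction of $M$ onto $Y/H$ lifts to a retraction $r\colon\wt M\to Y$ of the universal cover. Put $D(y)=D(r(y))$ for $y\in\wt M$. The union of the closed cells which miss $r(y)$ is closed, so
\begin{equation}\label{eq:semi}
 D(y')\geq D(y)\quad\text{for all $y'$ near $y$.}
\end{equation}

Since Teichm\"uller space is contractible, it receives a smooth $H$--equivariant map from $\wt M$. This gives a smooth family over $M$ of complete hyperbolic surfaces of finite area. The horocycles of length $1$ bound disjoint embedded cusp neighborhoods \cite[Section 4.4]{Buser}. Removing their interiors, we obtain a bundle $p\colon E\to M$ with compact fibers. By definition \cite[Section 4.4]{Igusa},
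\[
 \kt_k=p_\ast(e^{k+1}),
\]
where $e\in H^2(E,\partial E)$ is the Euler class of the vertical tangent bundle, relative to the outward normal.

Let $\wt E$ be the universal cover of $E$. Its fiber over $y\in\wt M$ is a hyperbolic plane $\HH_y$ with a family of open horoballs removed. Let $\Pi$ be the set of components of $\partial\wt E$, which we call \emph{cusps}. Each cusp determines a parabolic fixed point on the circle at infinity of $\HH_y$. These points are distinct and vary smoothly with $y$. So they give $\Pi$ a cyclic order, independent of $y$ and invariant under deck transformations.

For $x\in\wt E$ let $s_c(x)$ be the vertical unit vector at $x$ pointing toward the cusp $c$. These sections satisfy the hypothesis of Lemma \ref{lem:connection}. On the boundary component $c$, the section $s_c$ is the outward normal.

Any decomposition $D$ is realized by geodesics in each complete surface, and so lifts to a tiling of each $\HH_y$ by ideal polygons. We identify a tile or an edge with its set of vertices, which is a subset of $\Pi$ independent of $y$.

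The closed horoball at $c$ meets only edges and tiles having $c$ as a vertex. To see this, normalize so that the stabilizer of $c$ in $\pi_1\Sigma$ is generated by $z\mapsto z+1$. The horoball is then $\operatorname{Im}z\geq1$. A nonvertical geodesic meeting it crosses its own translate, so it is not an edge. On the other hand there are vertical edges, since some arc ends at every puncture. In particular, the part of a tile which lies in $\wt E$ is a closed disk, obtained by cutting off its corners.

\subsection{Weights on the cusps}

For $x\in\wt E$ lying over $y$, define a finite set $S(x)\subset\Pi$ as follows. If $x$ lies on the boundary component $c$, then $S(x)=\{c\}$. Otherwise $S(x)$ is the vertex set of the edge or open tile of $D(y)$ which contains $x$.

\begin{lem}\label{lem:weights}
There is a smooth locally finite partition of unity $w=(w_c)_{c\in\Pi}$ on $\wt E$, equivariant under deck transformations, such that $w_c(x)=0$ unless $c\in S(x)$.
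\end{lem}

\begin{proof}
For a fixed $D$, the points of $\wt E$ lying on an edge or open tile of $D$ with vertex $c$ form an open set. This set grows when arcs are erased from $D$. By \eqref{eq:semi}, we still get an open set if we use the decomposition $D(y)$ over each point $y$. Removing the boundary components other than $c$ leaves
\[
 U_c=\{x:c\in S(x)\}.
\]
So the sets $U_c$ form an open cover of $\wt E$, with $hU_c=U_{hc}$ for every deck transformation $h$.

Choose a smooth locally finite partition of unity on $E$, each member of which is supported in a ball or half-ball having a lift contained in some $U_c$. Label this lift by $c$, and label its translate under $h$ by $hc$. Let $w_c$ be the sum of the lifted functions with label $c$.
\end{proof}

Fix such a $w$. The connection of Lemma \ref{lem:connection} is invariant under deck transformations, so it descends to the vertical tangent bundle of $E$. On the boundary component $c$ we have $w_c=1$. Thus the outward normal is parallel along $\partial E$, and $-w^\ast\omega$ represents the relative class $e$. Since $p_\ast$ is integration along the fiber, we have proved:

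\begin{prop}\label{prop:form}
The closed $2k$--form $\Omega_k=p_\ast\big((-w^\ast\omega)^{k+1}\big)$ on $M$ represents $\kt_k$.
\end{prop}

\section{The calculation}

In this section we integrate $\Omega_k$ over the cells of $Y$, one polygon at a time.

\subsection{The degree of the weight map}

Let $Q$ be a tile of a decomposition $D$. Let $P(D,Q)\subset\wt E$ be the union, over all $y\in A(D)$, of the closed truncated tiles $Q$ in $\HH_y$. This is a bundle of oriented $2$--disks over $A(D)$. Since $D(y)\leq D$ on $A(D)$, we have $S(x)\subseteq Q$ for every $x\in P(D,Q)$. So the weights give a map
\[
 w\colon P(D,Q)\to\Delta(Q).
\]

\begin{lem}\label{lem:degree}
Suppose that $Q=\{c_0,\dots,c_{d+2}\}$, listed counterclockwise, and that all other polygons of $D$ are triangles. Orient $A(D)\cong A_{d+3}$ as in Section \ref{sec:Witten}, and orient $\Delta(Q)$ by the list. Then $w\colon P(D,Q)\to\Delta(Q)$ takes boundary to boundary and has degree $1$.
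\end{lem}

\begin{proof}
Let $D_0<\dots<D_d=D$ be the decompositions obtained by dissecting $Q$ as in \eqref{eq:flag}. Put $P_i=P(D_i,Q_i)$ and $\Delta_i=\Delta(Q_i)$. Both have dimension $i+2$. Orient $A(D_i)$ by $(D_0,\dots,D_i)$, orient $P_i$ as base times fiber, and orient $\Delta_i$ by $(c_0,\dots,c_{i+2})$.

A point $x\in\partial P_i$ lies on an edge of $Q_i$, or on a horocycle, or over a point $y\in\partial A(D_i)$. In the last case $D(y)$ cuts $Q_i$ by a diagonal. In every case $S(x)$ is a proper subset of $Q_i$. Hence $w(\partial P_i)\subseteq\partial\Delta_i$, and the degree of $P_i\to\Delta_i$ equals that of $\partial P_i\to\partial\Delta_i$. We compute it by induction on $i$.

The disk $P_0$ is a truncated triangle. Its three horocyclic sides map to the vertices $c_0,c_1,c_2$, in counterclockwise order, and its geodesic sides map into the corresponding edges of $\Delta_0$. So the degree is $1$.

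For $i\geq1$ we compute the degree of $\partial P_i\to\partial\Delta_i$ over the interior of the facet $\Delta_{i-1}$. Suppose that $x\in\partial P_i$, lying over $y$, maps into this interior. Then $Q_{i-1}\subseteq S(x)\subsetneq Q_i$, so $S(x)=Q_{i-1}$. This set has at least three elements, so it is a tile of $D(y)$ containing $x$. The rest of $Q_i$ is a triangle, which forces $D(y)=D_{i-1}$. Therefore $x$ lies in $P_{i-1}$, a submanifold of $\partial P_i$ of codimension zero.

It remains to compare orientations. The simplex $(D_0,\dots,D_{i-1})$ is the last face of $(D_0,\dots,D_i)$, so $P_{i-1}$ occurs in $\partial P_i$ with sign $(-1)^i$. Likewise, $\Delta_{i-1}$ occurs in $\partial\Delta_i$ with sign $(-1)^{i+2}$. These signs agree, so the degree for $i$ equals the degree for $i-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $A(D)$ be a cell of dimension $\sum_Q(|Q|-3)=2k$. Choosing one tile $Q$ over each polygon of $D$, we have
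\[
 \int_{A(D)}\Omega_k=(-1)^{k+1}\sum_Q\int_{P(D,Q)}w^\ast\omega^{k+1}.
\]
Every polygon satisfies $|Q|\leq2k+3$.

If $|Q|<2k+3$, then $\Delta(Q)$ has dimension less than $2k+2$. So $\omega^{k+1}$ vanishes on it, and $Q$ contributes nothing.

If $|Q|=2k+3$, then all other polygons are triangles. Lemmas \ref{lem:degree} and \ref{lem:integral} give
\[
 \int_{P(D,Q)}w^\ast\omega^{k+1}=\int_{\Delta(Q)}\omega^{k+1}=\frac{(k+1)!}{(2k+2)!}.
\]

Consequently, on every $2k$--cell of $Y$,
\[
 \int_{A(D)}\Omega_k=(-1)^{k+1}\frac{(k+1)!}{(2k+2)!}\,W_k^\ast(A(D)).
\]
By Proposition \ref{prop:form}, the left side is a cellular cocycle on $Y/H$ representing $\kt_k$. Thus $W_k^\ast$ is a cocycle, and the equation of Theorem \ref{main} holds in $H^{2k}(H;\RR)$. By transfer it holds in $H^{2k}(M_g^s;\QQ)$. \qed

\medskip
For example, when $k=0$ each of the $-2\chi(\Sigma)$ ideal triangles contributes $-\frac12$, giving $\kt_0=\chi(\Sigma)$. When $k=1$ each pentagon sweeps out one $4$--simplex, giving $\kt_1=\frac1{12}[W_1]^\ast$.

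\subsection{Kontsevich cycles}\label{sec:Kontsevich}

Let $\lambda=\{k_1,\dots,k_r\}$ be a partition with positive parts. The dual of the \emph{Kontsevich cycle} $W_\lambda$ is the following cochain $W_\lambda^\ast$. It takes the value $1$ on $A(D)$, with the product orientation, if the polygons of $D$ other than triangles have $2k_1+3,\dots,2k_r+3$ corners. It vanishes on all other cells. Write $\mu<\lambda$ if $\mu\neq\lambda$ is obtained by adding together some of the parts of $\lambda$.

The argument below is that of \cite[Section 3.7]{Igusa} and \cite{Igusa2}, with piecewise polynomial rational forms in place of simplicial cochains. Such forms compute rational cohomology with its product, and they extend from any subcomplex \cite{Sullivan}.

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $k\geq1$. For each $n$ such that an $n$--gon occurs in some decomposition of $\Sigma$, we construct a closed $2k$--form $\eta_n^k$ on $A_n$, invariant under rotations of the polygon. We require that its restriction to each proper face $\prod_jA_{m_j}$ be the sum of the pull-backs of the forms $\eta_{m_j}^k$.

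For $n<2k+3$ take zero. For $n=2k+3$ take a form which vanishes on the boundary and has integral $1$. For larger $n$, the forms already chosen define a closed form on the sphere $\partial A_n\cong S^{n-4}$. This form is exact. Indeed, the only case in doubt is $n=2k+4$, and then its integral is $W_k^\ast(\partial A_n)$, which is zero because $W_k^\ast$ is a cocycle. So it has a closed extension to $A_n$. At each step we average over rotations.

The sums $\eta^k=\sum_Q\eta_{|Q|}^k$ on the cells $A(D)$ fit together into a $G$--invariant closed form on $Y$, whose integrals over cells are the values of $W_k^\ast$. Hence the product $[W_{k_1}]^\ast\cdots[W_{k_r}]^\ast$ is represented by the cocycle
\[
 A(D)\longmapsto\int_{A(D)}\eta^{k_1}\wedge\dots\wedge\eta^{k_r}
 =\sum_f\prod_Q\int_{A_{|Q|}}\ \bigwedge_{f(i)=Q}\eta_{|Q|}^{k_i},
\]
where $f$ runs over all maps from $\{1,\dots,r\}$ to the set of polygons of $D$.

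A term vanishes unless $|Q|-3=\sum_{f(i)=Q}2k_i$ for every $Q$, and the whole sum depends only on the sizes of the polygons. If $D$ has type $\lambda$, there are $\prod n_j!$ nonzero terms, each equal to $1$. So this cocycle is
\[
 \Big(\prod_jn_j!\Big)W_\lambda^\ast+\sum_{\mu<\lambda}b_\mu W_\mu^\ast
\]
for some $b_\mu\in\QQ$. Each $\mu$ has fewer parts than $\lambda$. By induction on $r$, the cochain $W_\lambda^\ast$ is a cocycle, and its class is $[W_{k_1}]^\ast\cdots[W_{k_r}]^\ast/\prod n_j!$ plus a combination of the corresponding products for $\mu<\lambda$. Substituting Theorem \ref{main} finishes the proof.
\end{proof}

\end{document}
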